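\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title{A converse theorem for $\Gamma_0(13)$ with one Euler factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a functional equation of level $13$ and a degree two Euler
factor at the single prime $2$ force a Dirichlet series to come from a cusp
form. Modularity follows in the same way for every odd level up to $15$, in
any positive integer weight and with any character, and it fails for every
larger odd level. No twists are used, and the coefficients need only have
polynomial growth. The new tool is a lemma on functions which satisfy linear
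recurrences under two dilations with different centers.
\end{abstract}

\maketitle

\section{Introduction and statement of theorems}

How much of an Euler product must a Dirichlet series with a functional
equation have before it is forced to be modular? For levels $N\le 4$ it
needs none, by a theorem of Hecke~\cite{H}. For larger $N$ the functional
equation alone is not enough, and Weil~\cite{W} supplemented it with
functional equations for twists. Conrey and Farmer~\cite{CF} used an Euler
product instead, and treated $N\le 17$ and $N=23$ apart from $N=13$. Conrey,
Farmer, Odgers and Snaith~\cite{CFOS} then settled level $13$, using the
Euler factors at $2$ and $3$. More levels were added in~\cite{BCOZ,Z}.
Recently Booker, Lee and Zubrilina~\cite{BLZ} reached all $N\le 36$ other
than $29$ and $31$, for even weight and trivial character, under the
hypothesis of a complete Euler product.

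Farmer and Wilson~\cite{FW} asked what follows from the Euler factor at $2$
alone. They deduced modularity for odd $N$ from two unproved ``pairing
assumptions'' and a weak form of Artin's conjecture on primitive roots. In
this paper we determine the odd levels at which this one factor suffices.
In particular, the factor at $3$ can be deleted from the theorem
of~\cite{CFOS}.

Write $e(z)=e^{2\pi i z}$. To a level $N$ and a series
$f(z)=\sum_{n\ge1}a_ne(nz)$ whose coefficients have polynomial growth we
attach
\[
L_f(s)=\sum_{n=1}^\infty\frac{a_n}{n^s},\qquad
\Lambda_f(s)=\left(\frac{\sqrt N}{2\pi}\right)^s\Gamma(s)L_f(s).
\]

\begin{theorem}\label{thm:13}
Let $N=13$ and let $k$ be a positive even integer. Assume that $\Lambda_f$
is entire and bounded in vertical strips, that
$\Lambda_f(s)=\pm\Lambda_f(k-s)$, and that
\[
L_f(s)=\left(1-\frac{a_2}{2^s}+\frac{2^{k-1}}{2^{2s}}\right)^{-1}
\sum_{n\ \mathrm{odd}}\frac{a_n}{n^s}.
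\]
Then $f\in S_k(\Gamma_0(13))$.
\end{theorem}

This is a special case of the next statement.

\begin{theorem}\label{thm:main}
Let $N\le15$ be odd, let $k\ge1$ be an integer, and let $\chi$ be a Dirichlet
character modulo $N$ with $\chi(-1)=(-1)^k$. Let $f=\sum_{n\ge1}a_ne(nz)$ and
$\tilde f=\sum_{n\ge1}b_ne(nz)$ have coefficients of polynomial growth.
Assume that for some $\alpha\in\mathbb C$
\begin{equation}\label{eq:euler}
\begin{aligned}
L_f(s)&=\left(1-\frac{\alpha}{2^s}+\frac{\chi(2)2^{k-1}}{2^{2s}}\right)^{-1}
\sum_{n\ \mathrm{odd}}\frac{a_n}{n^s},\\
L_{\tilde f}(s)&=\left(1-\frac{\overline{\chi}(2)\alpha}{2^s}
+\frac{\overline{\chi}(2)2^{k-1}}{2^{2s}}\right)^{-1}
\sum_{n\ \mathrm{odd}}\frac{b_n}{n^s}.
\end{aligned}
\end{equation}
Assume also that $\Lambda_f$ and $\Lambda_{\tilde f}$ are entire and bounded
in vertical strips, and that $\Lambda_f(s)=\epsilon\Lambda_{\tilde f}(k-s)$
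for a constant $\epsilon\ne0$. Then $f\in M_k(\Gamma_0(N),\chi)$. If $N$ is
prime, $f$ is a cusp form.
\end{theorem}

The new levels here are $11$ and $13$. For $N\le9$ and $N=15$ the result
already follows from the arguments of~\cite{CF}
and~\cite[Theorem~2.1]{B+}, which at those levels involve only powers of
$2$. At level $11$ they use the prime $3$ as well.

Both the range of $N$ and the choice of prime are best possible, as the
following examples show.

\begin{theorem}\label{thm:sharp}
Let $p\nmid N$ be a prime with $N(1-1/p)^2>4$, and let $k$ be a sufficiently
large even integer. Consider the series $f$ for which $\Lambda_f$ is entire
and bounded in vertical strips, $\Lambda_f(s)=i^k\Lambda_f(k-s)$, and
\[
L_f(s)=\left(1+\frac{p^{k-1}}{p^{2s}}\right)^{-1}\sum_{p\nmid n}\frac{a_n}{n^s}.
\]
They form a vector space of uncountable dimension. In particular, some of
them are not modular of any level.
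\end{theorem}

With $p=2$ this covers every odd $N\ge17$. With $N=13$ it shows that no other
prime $p\nmid N$ can take the place of $2$ in Theorem~\ref{thm:13}. The same
comparison between $1-1/p$ and $2/\sqrt N$ appears, for a set of primes,
in~\cite[\S2]{BLZ}.

Our proof at level $13$ starts from two identities of~\cite{CFOS}. In that
paper the prime $3$ supplies a third identity, and the three together
produce a nondiscrete group. Without the third, the group is discrete and no
lemma of Weil's type applies. We use instead a relation from which the Hecke
eigenvalue has not been eliminated. It leads to a function which satisfies
linear recurrences under both $z\mapsto4z-1$ and $z\mapsto4z+1$, and in
Section~\ref{sec:g3} we show that such a function is a polynomial. That
step does not depend on holomorphy, and in Section~\ref{sec:maass} we obtain
the corresponding theorem for Maass forms of odd level $N\le13$.

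\section{Some notation}

For a real matrix $\gamma=\smat abcd$ of positive determinant and a function
$h$ on the upper half-plane, put
\[
(h|\gamma)(z)=(\det\gamma)^{k/2}(cz+d)^{-k}h\left(\frac{az+b}{cz+d}\right).
\]
We will use the matrices
\[
P=\mat1101,\quad W=\mat10N1,\quad H=\mat0{-1}N0,\quad U=\mat2{-1}02,
\]
and the formula
\begin{equation}\label{eq:conj}
H\mat abcd H^{-1}=\mat d{-c/N}{-Nb}a.
\end{equation}
The case $N=1$ is Hecke's, so we take $N\ge3$ to be odd.

The character can be absorbed into the notation. Let $G_0$ be the group of
matrices over $\mathbb Z[1/2]$ with lower left entry in $N\mathbb Z[1/2]$ and
determinant $2^j$ for some $j\in\mathbb Z$. Fix $\eta$ with $\eta^2=\chi(2)$,
and define a character of $G_0$, of finite order, by
$\psi(\gamma)=\chi(d)\eta^{-j}$. For a pair of functions set
\begin{align*}
(h_1,h_2)\|\gamma&=\bigl(\psi(\gamma)^{-1}h_1|\gamma,\ \psi(\gamma)\,h_2|\gamma\bigr)
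\qquad(\gamma\in G_0),\\
(h_1,h_2)\|H&=\bigl((-1)^kh_2|H,\ h_1|H\bigr).
\end{align*}
The scalar matrices in $G_0$ act trivially, $H$ acts as an involution, and
$\psi(H\gamma H^{-1})=\psi(\gamma)^{-1}$ by~\eqref{eq:conj}. So these
formulas define a right action of the group $G$ generated by $G_0$ and $H$
modulo scalars. From now on, equations between matrices are understood up to
a scalar.

Let $F=(f,\tilde f)$. Following~\cite{CF,CFOS}, we extend the action linearly
to $\mathbb C[G]$ and write $\omega_1\equiv\omega_2$ when
$F\|\omega_1=F\|\omega_2$. A congruence may be multiplied on the right by any
element. Also, any single term may be multiplied on the left by a matrix
which is $\equiv1$. Our goal is to show that $\gamma\equiv1$ for all
$\gamma\in\Gamma_0(N)$, since this gives $f|\gamma=\chi(d)f$.

If $r=a/q$ is in lowest terms and $(q,N)=1$, let $\gamma_r$ denote any matrix
in $\Gamma_0(N)$ which sends $r$ to $0$. Its top row is $\pm(q,-a)$, and it is
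unique up to sign and a power of $W$ on the left. The group $\Gamma_0(N)$ is
generated by $-I$, $P$, $W$ and the following $\gamma_r$; see
\cite[proof of Theorem~2.1]{B+}, and \cite[\S2]{CFOS} for $N=13$.
\begin{equation}\label{eq:gens}
\begin{array}{c|cccc}
N&3&5,\,7,\,9&11,\,13&15\\ \hline
r&\text{none}&1/2&1/2,\ 1/3&1/2,\ 1/4,\ 4/11
\end{array}
\end{equation}

\section{Invariance under $P$, $W$, and $\gamma_{1/2}$}\label{sec:first}

The Fourier series give $P\equiv1$. By Hecke's argument
\cite[Theorem~4.3.5]{M}, the functional equation says that $f|H$ is a nonzero
constant times $\tilde f$. We rescale $\tilde f$ so that $f|H=\tilde f$, which
does not affect~\eqref{eq:euler}. Then $H\equiv1$, and therefore
$W=HP^{-1}H^{-1}\equiv1$.

Once invariance under $\Gamma_0(N)$ is known, the polynomial growth of $a_n$
implies that $f$ is holomorphic at the cusps. For prime $N$ the only cusps
are $\infty$ and $0$, and $f$ vanishes at both because $f$ and $\tilde f$
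have no constant term. So only the invariance has to be proved.

The first line of~\eqref{eq:euler} says that
$a_{2n}+\chi(2)2^{k-1}a_{n/2}=\alpha a_n$, where $a_{n/2}=0$ for odd $n$.
Equivalently,
\[
\chi(2)f\left|\smat2001\right.+f\left|\smat1002\right.
+f\left|\smat1102\right.=2^{1-k/2}\alpha f.
\]
Together with the same calculation for $\tilde f$, this gives
\begin{equation}\label{eq:T2}
\mat2001+\mat1002+\mat1102\equiv\lambda,
\qquad\lambda=2^{1-k/2}\alpha/\eta.
\end{equation}

We measure the failure of invariance by
\[
D_r=F\|(\gamma_r-1).
\]
This does not depend on the choice of $\gamma_r$, because $W\equiv1$. Clearly
$D_0=0$ and $D_{r+1}=D_r\|P^{-1}$.

\begin{lemma}\label{lem:hecke}
For every rational $r$ with denominator prime to $N$,
\[
\lambda D_r=D_{2r}\Big\|\mat2001+D_{r/2}\Big\|\mat1002
+D_{(r+1)/2}\Big\|\mat1102.
\]
\end{lemma}

\begin{proof}
Let $t_1,t_2,t_3$ be the matrices in~\eqref{eq:T2}. Conjugating by $H$ gives
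$s_1+s_2+s_3\equiv\lambda$, where
\[
s_1=\mat1002,\qquad s_2=\mat2001,\qquad s_3=\mat20{-N}1.
\]
The integer matrices of determinant $2$ with lower left entry divisible by
$N$ fall into three orbits under left multiplication by $\Gamma_0(N)$,
according to their row space modulo $2$. Each of our two triples represents
these orbits. Hence $s_i\gamma_r=\beta_jt_j$ with $\beta_j\in\Gamma_0(N)$,
where $i\mapsto j$ is a permutation. Since $s_i$ fixes $0$, the matrix
$\beta_j$ sends $t_j(r)$ to $0$. Thus
\[
\lambda\gamma_r\equiv\sum_i s_i\gamma_r=\sum_j\gamma_{t_j(r)}t_j.
\]
Now subtract~\eqref{eq:T2}.
\end{proof}

Taking $r=0$ and then $r=1/2$, we recover two relations from~\cite{CF}:
\begin{equation}\label{eq:24}
D_{1/2}=0,\qquad D_{1/4}=-D_{-1/4}\|U.
\end{equation}
In view of~\eqref{eq:gens}, the first of them proves Theorem~\ref{thm:main}
for $N\le9$.

There is one more general observation. For $\gamma=\smat abcd$ put
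$\gamma'=\smat a{-b}{-c}d$. This automorphism of $G$ takes $\gamma_r$ to
$\gamma_{-r}$. It preserves the right ideal generated by the congruences
$P\equiv1$, $H\equiv1$ and~\eqref{eq:T2}. So every identity deduced
algebraically from those congruences has a \emph{mirror image}, in which
$D_r$ is replaced by $D_{-r}$ and $\gamma$ by $\gamma'$.

\section{Two recurrences at level $13$}\label{sec:rec}

Let $N=13$. For $\gamma_{1/2}$ and $\gamma_{1/3}$ we choose
\[
g_2=\mat2{-1}{13}{-6},\qquad g_3=\mat3{-1}{13}{-4}.
\]
We know that $g_2\equiv1$, and we must show that $D_{1/3}=0$. Note that
$g_3^3=1$. The matrices $g_3^{-1}=\smat{-4}1{-13}3$ and
$Hg_3H^{-1}=\smat{-4}{-1}{13}3$ are choices of $\gamma_{1/4}$ and
$\gamma_{-1/4}$, so
\begin{equation}\label{eq:quarter}
D_{1/4}=-D_{1/3}\|g_3^{-1},\qquad D_{-1/4}=D_{1/3}\|H.
\end{equation}
Put
\[
\delta_2=g_2^{-1}g_3=\mat{-5}2{-13}5,\qquad
\delta_3=HUg_3=\mat{-26}8{-91}{26}.
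\]
Then
\begin{equation}\label{eq:deltas}
D_{1/3}\|\delta_2=-D_{1/3},\qquad D_{1/3}\|\delta_3=D_{1/3}.
\end{equation}
The first equation holds because $D_{1/3}=F\|(\delta_2-1)$ and
$\delta_2^2=1$. The second comes from substituting~\eqref{eq:quarter}
into~\eqref{eq:24}. These are the two identities of~\cite[\S4]{CFOS} which do
not involve the prime $3$.

We now consider
\[
v=D_{1/3}\|g_3=F\|(g_3^{-1}-g_3)=D_{1/4}-D_{1/3},\qquad A=\mat4{-1}01.
\]
Multiplying out, one finds
\begin{align}
\delta_3\delta_2\delta_3&=\mat{-16}4{-65}{16}=g_3Ag_3,\label{eq:word1}\\
\delta_3\delta_2\delta_3\delta_2\delta_3&=\mat{91}{-22}{377}{-91}
=g_3Hg_3^{-1}.\label{eq:word2}
\end{align}
By~\eqref{eq:deltas} and~\eqref{eq:word1} we have $v\|Ag_3=-D_{1/3}$. Hence
$v\|A=D_{1/4}$ by~\eqref{eq:quarter}, and so
\begin{equation}\label{eq:vA}
D_{1/3}=v\|(A-1).
\end{equation}
By~\eqref{eq:deltas} and~\eqref{eq:word2},
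\begin{equation}\label{eq:vH}
v\|H=v.
\end{equation}
The second equation in~\eqref{eq:quarter} and its mirror image give
$v\|H=D_{-1/3}-D_{-1/4}$. Comparing with~\eqref{eq:vH}, we see that the
mirror image $D_{-1/4}-D_{-1/3}$ of $v$ is equal to $-v$.

Next we bring in the eigenvalue. The top row of $g_2^{-1}$ is $(-6,1)$, so
$D_{1/6}=0$. Also $D_{2/3}=D_{-1/3}\|P^{-1}$. Lemma~\ref{lem:hecke} with
$r=1/3$, and its mirror image, therefore read
\begin{align*}
\lambda D_{1/3}&=D_{-1/3}\Big\|\left(\mat2{-1}01+\mat1{-1}02\right),\\
\lambda D_{-1/3}&=D_{1/3}\Big\|\left(\mat2101+\mat1102\right).
\end{align*}
Multiply the first by $\lambda$ and substitute the second. The result is
\[
\lambda^2D_{1/3}=D_{1/3}\|(A+2+A^{-1}).
\]
Combining this with~\eqref{eq:vA}, and then taking the mirror image, we
arrive at
\begin{equation}\label{eq:two}
v\|Q(A)=0,\qquad v\|Q(A')=0,
\end{equation}
where $Q(X)=(X-1)\bigl(X^2+(2-\lambda^2)X+1\bigr)$.

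\section{Invariance under $g_3$}\label{sec:g3}

The maps $A$ and $A'$ are the dilations of ratio $4$ with centers $1/3$ and
$-1/3$. The following lemma shows that very few functions can satisfy a
recurrence under both. We write $z=x+iy$ and $\partial=\partial/\partial x$.

\begin{lemma}\label{lem:centers}
Let $h$ be a smooth function on the upper half-plane. Suppose that for two
different real numbers $\xi$ the functions $h(\xi+4^m(z-\xi))$,
$m\in\mathbb Z$, span a space of finite dimension. Then $\partial^nh=0$ for
some $n$. In particular, if $h$ is holomorphic then it is a polynomial.
\end{lemma}

\begin{proof}
After a translation, the two centers are $0$ and $\xi\ne0$. Let $\mathcal E$
be the space of smooth functions $u$ whose dilates $u(4^mz)$, $m\in\mathbb Z$,
span a space of finite dimension. Both $h$ and $h^*(z)=h(z+\xi)$ belong to
$\mathcal E$. The space $\mathcal E$ is the direct sum of the generalized
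eigenspaces $\mathcal E_c$, $c\in\mathbb C^\times$, of the operator
$u(z)\mapsto u(4z)$. We write $u_c$ for the component of $u$ in
$\mathcal E_c$. By the chain rule, $\partial$ maps $\mathcal E_c$ into
$\mathcal E_{c/4}$.

The function $c^{-m}u_c(4^mz)$ is a polynomial in $m$ with coefficients smooth
in $z$, and its value at $m=0$ is $u_c(z)$. This has two consequences as
$m\to+\infty$.
\begin{enumerate}
\item[(i)] If $u_c=0$ for all $|c|\ge R$, then $u(4^mz)=O(R^m)$, uniformly for
$z$ in a compact set.
\item[(ii)] If $u(4^mz)=O(R^m)$ for each $z$, then $u_c=0$ for all $|c|>R$.
Indeed, if $u_c(z)\ne0$ then the rational function
$\sum_{m\ge0}u(4^mz)X^m$ has a pole at $X=1/c$.
\end{enumerate}

Choose $R$ so that $h_c=0$ for $|c|\ge R$. For $n\ge1$ let
\[
u=h^*-\sum_{j=0}^{n-1}\frac{\xi^j}{j!}\,\partial^jh\in\mathcal E.
\]
By Taylor's theorem, and by (i) applied to $\partial^nh$,
\[
|u(4^mz)|\le\frac{|\xi|^n}{n!}\max_{|t|\le|\xi|}
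\left|(\partial^nh)\bigl(4^m(z+4^{-m}t)\bigr)\right|
=O\bigl((4^{-n}R)^m\bigr),
\]
the maximum being over real $t$. So $u_c=0$ for $|c|>4^{-n}R$, by (ii).
Letting $n$ grow, we obtain for every $c$ the identity
\begin{equation}\label{eq:comp}
h^*_c=\sum_{j\ge0}\frac{\xi^j}{j!}\,\partial^jh_{4^jc},
\end{equation}
in which the sum is finite.

Now fix $c$, and choose $J$ so that $h_{4^\ell c}=0$ for $|\ell|>J$. Since
$h^*$ has only finitely many components, $h^*_{c/4^n}=0$ for all large $n$.
Then~\eqref{eq:comp}, multiplied by $(n+J)!\,\xi^{-n}$, becomes
\[
\partial^{\,n-J}\sum_{\ell=-J}^{J}p_\ell(n)\,w_\ell=0,\qquad
p_\ell(n)=\frac{(n+J)!}{(n+\ell)!},\quad
w_\ell=\xi^\ell\partial^{\,J+\ell}h_{4^\ell c}.
\]
Use this for $2J+1$ consecutive large values of $n$. Since $p_\ell$ is a
polynomial of degree exactly $J-\ell$, the matrix $(p_\ell(n))$ is invertible.
Hence a power of $\partial$ annihilates every $w_\ell$. Taking $\ell=0$, a
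power of $\partial$ annihilates $h_c$. As $h$ is a finite sum of such
components, the lemma follows.
\end{proof}

Write $v=(v_1,v_2)$. On each component, $\|A$ acts as a nonzero constant
times the substitution $z\mapsto4z-1$, and $\|A'$ acts in the same way with
$z\mapsto4z+1$. The leading and constant coefficients of $Q$ are nonzero. So
\eqref{eq:two} shows that $v_1$ and $v_2$ satisfy the hypothesis of
Lemma~\ref{lem:centers} with $\xi=\pm1/3$, and they are therefore polynomials.
But~\eqref{eq:vH} says that
\[
v_2(z)=(\sqrt{13}\,z)^{-k}\,v_1\left(\frac{-1}{13z}\right).
\]
Since $k\ge1$, the right side tends to $0$ as $z\to i\infty$. Thus $v_2=0$,
and then $v_1=0$. It follows that $D_{1/3}=v\|g_3^{-1}=0$, that is,
$g_3\equiv1$. This proves Theorem~\ref{thm:main} for $N=13$, and with it
Theorem~\ref{thm:13}.

\section{Levels $11$ and $15$}\label{sec:1115}

At these levels Weil's lemma \cite[Lemma~1.5.1]{Bu} is enough. It states that
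if $k\ge1$, $h$ is holomorphic, and $h|M=h$ for an elliptic $M$ of infinite
order, then $h=0$. We use it as follows. Suppose that $D_r\|M=\pm D_r$ for some
$M\in G$, and that $(\operatorname{tr}M)^2/\det M$ is a rational number in
$(0,4)$ which is not an integer. Then $M$ is elliptic of infinite order.
Since $\psi$ has finite order, some positive power of $M$ fixes both
components of $D_r$ under the ordinary stroke operator. Hence $D_r=0$.

Let $N=11$, and take $\gamma_{1/3}=\smat3{-1}{-11}4$. Then
\begin{equation}\label{eq:11}
H\gamma_{1/3}H^{-1}=\gamma_{1/3}^{-1}=\mat41{11}3
\end{equation}
is a choice of $\gamma_{-1/4}$, so $D_{-1/4}=D_{1/3}\|H$. Moreover
\[
\gamma_{1/3}=\mat21{-11}{-5}\mat4{-1}{-11}3=\gamma_{-1/2}\gamma_{1/4},
\]
so $D_{1/4}=D_{1/3}$. Now~\eqref{eq:24} gives
\begin{equation}\label{eq:M11}
D_{1/3}\|M=-D_{1/3},\qquad M=HU=\mat0{-2}{22}{-11}.
\end{equation}
Here $(\operatorname{tr}M)^2/\det M=11/4$, so $D_{1/3}=0$, as required.

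Let $N=15$, and take $\gamma_{1/4}=\smat4{-1}{-15}4$. Its inverse is a choice
of $\gamma_{-1/4}$, so $D_{-1/4}=-D_{1/4}\|\gamma_{1/4}^{-1}$.
By~\eqref{eq:24},
\[
D_{1/4}\|M=D_{1/4},\qquad M=\gamma_{1/4}^{-1}U=\mat8{-2}{30}{-7}.
\]
Here $(\operatorname{tr}M)^2/\det M=1/4$, so $D_{1/4}=D_{-1/4}=0$. The inverse
of $\gamma_{1/2}=\smat2{-1}{-15}8$ has top row $(8,1)$, so $D_{-1/8}=0$.
Lemma~\ref{lem:hecke} with $r=-1/4$ then gives $D_{3/8}=0$. Finally,
\[
\mat2{-1}{15}{-7}P\mat{11}{-4}{-30}{11}=\mat{-8}3{-75}{28}
\]
shows that $\gamma_{4/11}\equiv\gamma_{3/8}\equiv1$. All the generators
in~\eqref{eq:gens} are now accounted for, and Theorem~\ref{thm:main} is proved.

\section{Larger levels and other primes}

We prove Theorem~\ref{thm:sharp} by summing poles placed at irrational points.
Let $\mathcal B$ be the Banach space of functions $\mu$ on
$\mathbb R\setminus\mathbb Q$ which have period $1$ and finite norm
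$\lVert\mu\rVert=\sum_{0<x<1}|\mu(x)|$. For even $k\ge2$ put
\[
f_\mu(z)=\sum_x\frac{\mu(x)}{(z-x)^k}
=\frac{(-2\pi i)^k}{(k-1)!}\sum_{n=1}^\infty n^{k-1}
\biggl(\sum_{0<x<1}\mu(x)e(-nx)\biggr)e(nz).
\]
The coefficients of $f_\mu$ are $O(n^{k-1})$. By dominated convergence,
$(iy)^kf_\mu(x+iy)\to\mu(x)$ as $y\to0$, so $f_\mu$ determines $\mu$.

Suppose that, for all irrational $x$,
\begin{align}
\mu(x)&=(Nx^2)^{k/2}\mu\left(\frac{-1}{Nx}\right),\label{eq:mu1}\\
\sum_{j=0}^{p-1}\mu\left(x-\frac jp\right)&=-p^{-k}\mu(p^2x).\label{eq:mu2}
\end{align}
Since $(z-x)^{-k}|H=(Nx^2)^{-k/2}(z+1/(Nx))^{-k}$, the first condition gives
$f_\mu|H=f_\mu$. By Hecke's argument, $\Lambda_{f_\mu}$ then has the required
continuation and functional equation. The second condition gives
$\sum_{j=0}^{p-1}f_\mu(z+j/p)=-p^kf_\mu(p^2z)$. This says that
$a_{pn}=-p^{k-1}a_{n/p}$, which is the required Euler factor.

To solve these equations put $\theta=(p-1)/(2p)$, so that $N\theta^2>1$ by
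hypothesis. The irrational points of the period $(-\theta,1-\theta)$ are
divided among the sets
\[
I_1=\Bigl\{|x|<\frac1{N\theta}\Bigr\},\qquad
I_2=\Bigl\{\frac1{N\theta}<|x|<\theta\Bigr\},\qquad
I_3=(\theta,1-\theta).
\]
The involution $x\mapsto-1/(Nx)$ exchanges the two halves of $I_2$. So any
finitely supported function on the positive half extends uniquely to a
function $\mu_0$ on $I_2$ which satisfies~\eqref{eq:mu1} there. The interval
$I_3$ has length $1/p$, and its translates by $-j/p$, $1\le j<p$, tile
$(-\theta,\theta)$. We can therefore define a map
$\Phi\colon\mathcal B\to\mathcal B$ by
\[
(\Phi\mu)(x)=\begin{cases}
(Nx^2)^{k/2}\mu(-1/(Nx)),&x\in I_1,\\
\mu_0(x),&x\in I_2,\\
-p^{-k}\mu(p^2x)-\sum_{j=1}^{p-1}(\Phi\mu)(x-j/p),&x\in I_3.
\end{cases}
\]
Substituting $t=-1/(Nx)$, we have
\[
\sum_{x\in I_1}|(\Phi\mu)(x)|=\sum_{|t|>\theta}\frac{|\mu(t)|}{(Nt^2)^{k/2}}
\le\kappa\lVert\mu\rVert,\qquad
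\kappa=2\sum_{m=0}^\infty\bigl(N(\theta+m)^2\bigr)^{-k/2}.
\]
Also $\sum_{x\in I_3}|\mu(p^2x)|=p\lVert\mu\rVert$. So $\Phi$ is an affine map
whose linear part has norm at most $2\kappa+p^{1-k}$. Because $N\theta^2>1$,
this is less than $1$ for large $k$, and then $\Phi$ has a unique fixed
point $\mu$.

The fixed point satisfies~\eqref{eq:mu1} on $I_1\cup I_2$. That equation is
unchanged by $x\mapsto-1/(Nx)$, which takes $|x|>\theta$ into $I_1$, so it
holds everywhere. The fixed point satisfies~\eqref{eq:mu2} on $I_3$, and both
sides have period $1/p$, so~\eqref{eq:mu2} holds everywhere too. Finally, the
choices of $\mu_0$ form a space of uncountable dimension, whereas the modular
forms of weight $k$ and all levels span a space of countable dimension. This
proves Theorem~\ref{thm:sharp}.

For $N\ge5$ and an odd prime $p\nmid N$, the theorem leaves only the pairs
$(N,p)=(5,3)$, $(7,3)$, $(8,3)$, $(6,5)$ and $(5,7)$. The arguments of
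\cite[Theorem~2.1]{B+} give modularity for $(8,3)$ and $(6,5)$. We do not
settle the other three here.

\section{Maass forms}\label{sec:maass}

Fix $\delta\in\{0,1\}$ and $\nu\in\mathbb C$ with $|\Re\nu|<1/2$. In this
section we attach to a sequence $(a_n)$ of polynomial growth the functions
\begin{align*}
f(z)&=\sqrt y\sum_{n=1}^\infty a_nK_\nu(2\pi ny)
\cos\Bigl(2\pi nx-\frac{\pi\delta}2\Bigr),\\
\Lambda_f(s)&=\left(\frac{\sqrt N}{\pi}\right)^s
\Gamma\left(\frac{s+\delta+\nu}2\right)\Gamma\left(\frac{s+\delta-\nu}2\right)L_f(s),
\end{align*}
and we define $\tilde f$ and $\Lambda_{\tilde f}$ from $(b_n)$ in the same way.

\begin{theorem}
Let $N\le13$ be odd and let $\chi$ be an even character modulo $N$. Assume
\eqref{eq:euler} with $2^{k-1}$ replaced by $1$. Assume also that $\Lambda_f$
and $\Lambda_{\tilde f}$ are entire and bounded in vertical strips, and that
$\Lambda_f(s)=\epsilon\Lambda_{\tilde f}(1-s)$ with $\epsilon\ne0$. Then $f$ is
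a Maass form on $\Gamma_0(N)$ with character $\chi$, and it is cuspidal if $N$
is prime.
\end{theorem}

\begin{proof}
We use the stroke operator of weight $0$. By the argument of Maass
(\cite{Ma}; see also \cite[\S1.9]{Bu}), the functional equation implies that
$f|H$ is a nonzero constant times $\tilde f$. So $f$ is invariant under $P$
and $W$, which settles $N=1$. For $N\ge3$ the Euler factors
give~\eqref{eq:T2} with $\lambda=\sqrt2\,\alpha/\eta$. All the algebraic
identities of Sections~\ref{sec:first}, \ref{sec:rec} and~\ref{sec:1115}
remain valid, and this settles $N\le9$. For the other two levels, note that
the components of each $D_r$ are eigenfunctions of the hyperbolic Laplacian
with eigenvalue $1/4-\nu^2\ne0$.

Let $N=11$. By~\eqref{eq:M11} and continuity, each component of $D_{1/3}$ is
invariant under all rotations about the fixed point of $HU$, which has real
part $1/4$. By~\eqref{eq:11} we also have $D_{1/3}\|H\gamma_{1/3}=-D_{1/3}$.
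The matrix $H\gamma_{1/3}=\smat{11}{-4}{33}{-11}$ is a half-turn about a point
of real part $1/3$. So the components are invariant under the rotations about
a second point as well. The two rotation groups generate
$PSL_2(\mathbb R)$. Hence the components are constant, and so zero.

Let $N=13$. The vector fields
\[
X=\partial_x,\qquad Y=(y^2-x^2)\partial_x-2xy\,\partial_y,\qquad
Z=-2(x\partial_x+y\partial_y)
\]
satisfy $[X,Y]=Z$, $[Z,X]=2X$ and $[Z,Y]=-2Y$. By~\eqref{eq:two} and
Lemma~\ref{lem:centers}, a power of $X$ annihilates $v_1$ and $v_2$.
By~\eqref{eq:vH} we have $v_1(z)=v_2(-1/(13z))$, so a power of $Y$ annihilates
$v_1$. Suppose that $v_1\ne0$, and choose $j$ so that $w=X^jv_1\ne0$ and
$Xw=0$. Since $(\operatorname{ad}Y)^{2j+1}X^j=0$, we have $Y^mw=0$ for large
$m$. The commutation relations then give
\[
0=X^mY^mw=m!\,Z(Z-1)\cdots(Z-m+1)w.
\]
On the other hand, $w$ depends only on $y$ and satisfies
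$y^2w''=(\nu^2-1/4)w$. On the solutions of this equation $Z$ has eigenvalues
$-1\pm2\nu$, whose real parts are negative. So $Z(Z-1)\cdots(Z-m+1)$ is
invertible on them, which is a contradiction. Thus $v_1=0$, hence $v=0$, and
$g_3\equiv1$.
\end{proof}

\end{document}
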